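\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypotheses}[lemma]{Hypotheses}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathbf g}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}
\title{\textbf{Massive dust as a uniform limit of\\ four-dimensional vacuum spacetimes}}
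\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to Burnett's conjecture and a theorem of Green and Wald, the matter created by high-frequency gravitational waves is massless. Both statements assume bounds on first derivatives. We show that they fail for uniform limits: we construct smooth vacuum metrics on a fixed ball of $\R^4$ which converge uniformly, and in $W^{1,p}$ for every $p<2$, to a solution of the Einstein equations with massive, pressureless dust. The range of $p$ is sharp. More generally, we obtain locally every non-degenerate stationary axisymmetric spacetime whose stress tensor is tangent to the symmetry orbits and strictly dominant along them.
\end{abstract}

\tableofcontents

\section{Introduction}

A limit of vacuum spacetimes can contain matter. Deciding which matter can appear is the simplest case of the averaging problem in cosmology \cite{GW,Buchert}. We consider smooth Lorentzian metrics on a fixed open subset of $\R^4$ such that
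\begin{equation}\label{eq:limit}
\Ric(\g_i)=0,\qquad \g_i\to g\ \text{ uniformly},\qquad g\text{ is smooth}.
\end{equation}

\begin{conjecture}[Burnett \cite{Burnett}]
If \eqref{eq:limit} holds and $\p\g_i$ is uniformly bounded, then $g$ solves the Einstein--massless Vlasov system.
\end{conjecture}

Under assumptions on higher derivatives, Huneau--Luk proved this in $U(1)$-symmetry and elliptic gauge \cite{HL1}, and in generalized wave coordinates \cite{HL2}. Guerra--Teixeira da Costa \cite{GT}, whose paper is our starting point, weakened the assumptions of \cite{HL1}. Luk--Rodnianski \cite{LR} allowed concentrations for angularly regular spacetimes. Massless matter has been realized as a limit in \cite{HL3,HL4,LR,Touati}; see \cite{HLs} for a survey.

In all these results the limit has zero scalar curvature. Green--Wald \cite{GW} showed that this follows from the bound on $\p\g_i$ alone, so that backreaction behaves like radiation and cannot imitate cold matter. Much less is known under \eqref{eq:limit} only. Uniform limits arise in Lott's study of expanding spacetimes \cite{Lott}, and Mondino--Ryborz--S\"amann \cite{MRS} proved that they satisfy the strong energy condition. Lattices of small black holes are expected to behave like dust \cite{LW}, but there the metric deviates from the limit by an amount of order one near each horizon. We show that mass can also appear when the deviation tends to zero everywhere.

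\begin{maintheorem}
There are smooth vacuum metrics on a ball of $\R^4$ which converge uniformly, and in $W^{1,p}$ for every $p<2$, to a smooth solution of the Einstein--dust system with positive density.
\end{maintheorem}

Theorem \ref{thm:main} below is a more general statement. The proof has three steps.
\begin{enumerate}[label=\arabic*.]
\item \textbf{The coordinates:} a deep gravitational well around a timelike surface becomes uniformly small in corrugated coordinates, provided that it builds up over many scales.
\item \textbf{The strings:} two opposite beams of massless particles can hold each other in such a well. A lattice of these bound states averages to massive matter.
\item \textbf{The waves:} the particles can be replaced by gravitational waves, although their trajectories have many conjugate points.
\end{enumerate}
We now describe the three steps.

\subsection{The coordinates}

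We use coordinates $(t,z,x)$, with $x\in\R^2$, and metrics
\begin{equation}\label{eq:form}
g=e^{2\kappa}|dx|^2+\gamma,\qquad \gamma=W\big(-e^{s}dt^2+e^{-s}(dz-b\,dt)^2\big),
\end{equation}
where $s,b,\kappa$ and $W>0$ depend only on $x$. This is the usual local form of a circular stationary axisymmetric metric.

\begin{hypotheses}\label{hyp}
The metric $g$ is smooth near $x=0$, has the form \eqref{eq:form}, and:
\begin{enumerate}
\item the components of its Einstein tensor $G$ in the $x$-directions vanish;
\item at $x=0$, the restriction of $G$ to the $(t,z)$-plane is $\operatorname{diag}(\varrho,P)$ in some orthonormal frame, with $|P|<\varrho$;
\item the map $x\mapsto(g_{tt},g_{tz},g_{zz})$ has rank two at $x=0$.
\end{enumerate}
\end{hypotheses}

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp} there are smooth vacuum metrics $\g_i$ on a fixed neighborhood of $0\in\R^4$ such that $\g_i\to g$ uniformly and strongly in $W^{1,p}$ for all $p<2$.
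\end{theorem}

The Main Theorem follows by taking one of van Stockum's solutions \cite{vS}, for instance
$$g=-(dt+x_2\,dz)^2+x_1^2\,dz^2+x_1^{1/2}|dx|^2,\qquad G=x_1^{-5/2}(dt+x_2\,dz)^2,$$
near $x=(1,0)$. Theorem \ref{thm:main} is local and its limits are stationary. We do not obtain the expanding dust cosmologies.

\begin{remark}[The exponent]
The limit has scalar curvature $R(g)=\varrho-P>0$, which is impossible if $\g_i$ is bounded in $W^{1,2}$. The argument is that of \cite{GW}. Write $0=\Ric(g)+\nabla\Gamma_i+\Gamma_i*\Gamma_i$, where $\Gamma_i$ is the difference of the connections, and let $\ms L$ be a weak limit of the trace of the last term. Tracing with $g^{-1}$ gives $R(g)+\ms L=0$. Tracing with $\sqrt{|\g_i|}\,\g_i^{-1}$ and integrating by parts gives $R(g)-\ms L=0$.
\end{remark}

In their natural coordinates our metrics are not close to $g$. Along thin tubes clocks run slowly and lengths are stretched, so $\gamma$ exceeds its exterior value by a positive form of size one. A corrugated surface has the same kind of excess. We therefore corrugate the tubes, following Nash and Kuiper \cite{Nash,Kuiper}. Since the Lorentz group is not compact, the directions of the corrugations have to be chosen so that boosts do not accumulate.

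\subsection{The strings}

For a metric \eqref{eq:form}, consider the future null covectors $l$ with $l_z=\pm1$. For each sign they are parametrized by $(x,\xi)$, where $\xi$ is the $x$-part of $l$. The geodesic flow $t\mapsto(X(t),l(t))$ preserves $dx\,d\xi$. By a \emph{Vlasov field} we mean a smooth, compactly supported, invariant function $f\ge0$ on this phase space. Its stress tensor is
$$T=T[f]=|g|^{-1/2}\sum_\pm\int \frac{l\otimes l}{l^t}\,f\,d\xi .$$

\begin{theorem}\label{thm:strings}
Assume Hypotheses \ref{hyp}. After a linear change of coordinates there are $\theta,K>0$ as follows. For small $d>0$ there are a smooth metric $g_d$ of the form \eqref{eq:form} on $\{|x|<\theta\}$ and a Vlasov field $f_d$ with $\Ric(g_d)=T[f_d]$. Moreover there are points $x_j\in d\,\mathbb Z^2$ and radii $R_j$, with $K^{-1}\le d^2|\log R_j|\le K$, such that, $r$ being the distance to the nearest $x_j$:
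\begin{enumerate}
\item $|s|,|b|,|\kappa|,|\log W|$ and $\int f_d$ are at most $K$. On the support of $f_d$ we have $r<2R_j$ and $|\dot X|\le Kd$.
\item On $\{|x|\le\theta/2\}$ we have $|\p(g_d-g)|\le o(1)+Kd^2/(r+R_j)$. The function $W$ converges uniformly, and $g_d-g\to0$ uniformly on $\{r\ge d^3\}$.
\item If $\bar s,\bar b$ are the means over circles around $x_j$, then $e^{\bar s}\pm\bar b$ increase for $2R_j\le r\le d^3$.
\end{enumerate}
\end{theorem}

Opposite beams of light attract each other \cite{TEP}, which is the idea behind Wheeler's toroidal geons \cite{Wheeler}. A pair of beams with mass $d^2$ per unit length has a field of size $d^2/r$. If the beams are exponentially thin, the energy $d^4|\log R_j|$ of this field is comparable to their mass. The field acts like a cosmic string, and its tension reduces the pressure of the beams to $P$. Conical geometries near thin Vlasov tori were observed numerically in \cite{AAL}.

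\subsection{The waves}

Let $\T=\R/2\pi\mathbb Z$.

\begin{theorem}\label{thm:waves}
For every $K$ there is $v_0>0$ as follows. Let $g$ be a smooth metric \eqref{eq:form} with $(z,x)\in\T^3$ and $|s|,|b|,|\kappa|,|\log W|\le K$. Let $f$ be a Vlasov field supported over a disc $\Omega\subset\T^2$, with $|\dot X|\le v_0$ on its support, and assume that $\Ric(g)=T[f]$ over $\Omega$. Then there are smooth metrics $\g_\la$ on $[0,1]\times\T^3$, $\la\to0$, such that:
\begin{enumerate}
\item $\g_\la$ is vacuum in the domain of dependence of $\{t=0,\ x\in\Omega\}$;
\item $\g_\la\to g$ uniformly, and $\g_\la=g+w_\la+o(1)$ in $W^{1,2}$, where $w_\la$ is supported within distance $o(1)$ of the support of $T$ and $\limsup\|\p w_\la\|_{L^2}^2\le C(K)\int f$.
\end{enumerate}
\end{theorem}

The constructions in \cite{HL3,HL4,LR,Touati} use smooth optical functions, which do not exist here. We use instead slightly more than $\la^{-1}$ packets of wavelength $\la$ and width $\la^{1/2}$, modelled on Gaussian beams \cite{Ralston} and placed along random rays. A change $V$ of the mean metric shifts their phases by $V/\la$, so the phases cannot be controlled. All our estimates are therefore independent of the phases. As in mean-field limits with a cutoff \cite{LP}, we prove that each packet stays close to its ray. The remaining interactions are handled by a quantitative form of the trilinear compensated compactness of \cite{HL1,GT,HL2}.

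Sections \ref{sec:prelim}--\ref{sec:vacuum} prove Theorem \ref{thm:waves}. Section \ref{sec:strings} proves Theorems \ref{thm:strings} and \ref{thm:main}, and can be read independently.

\section{Preliminaries on wave equations}\label{sec:prelim}

\subsection{Notation and the reduced equations}

Fix $g$ and $f$ as in Theorem \ref{thm:waves}. Rescaling the second family of covectors, we assume that $l_z\in\{1,-3\}$. We choose a small $c_1>0$, then $k=\lceil100/c_1\rceil$ and $c_2=1/(100k)$, then $c_3\ll c_2$ and $N=\lceil100/c_3\rceil$. These are absolute constants. For $1/\la\in\mathbb N$ large we set
$$\e=\la^{1/2},\quad \ell=\e\la^{c_1},\quad\rho=\e\la^{-c_1},\quad \mu_0=\e^{-1}\la^{-c_2},\quad n=\la^{-c_3},\quad\delta=\e\la^{c_3/3},\quad\eta=\la^{4/5-Cc_1}.$$
In an exponent, $C$ is an absolute constant, independent of the $c_i$, which may increase from line to line. We take $c_1$ so small that $Cc_1<1/100$ always. Other constants may depend on $g,f$, but not on $\la$.

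All functions are $2\pi\la$-periodic in $z$, so Bernstein's inequality at frequencies $\lesssim1/\la$ is the two-dimensional one. We write $\Pi_0$ for the mean in $z$ and $\Pi_1=1-\Pi_0$. The symbol $\p$ denotes any coordinate derivative, $\nabla$ is the connection of $g$, and $P_\mu$, $P_{\le\mu}$ are spatial Littlewood--Paley projections. We put $\|\cdot\|=\|\cdot\|_{L^2(\T^3)}$, $u[t]=(u,\p_tu)(t)$ and $\mc H^s=H^s\times H^{s-1}$. For $s\ge0$, $\Lambda^su$ is the collection of all $(\e\p_x)^\alpha u$ with $|\alpha|\le s$, and $\Lambda^{-1}=(1-\e^2\Delta)^{-1/2}$. We write $A=\mc O(K)$ if
$$|\p^\alpha A|\lesssim_\alpha\la^{-Cc_1}K\ell^{-|\alpha|}\quad\text{for all }\alpha,$$
and we call $\mc O(\la^{10})$ \emph{negligible}.

We use the wave-map gauge relative to $g$. Let
$$\Upsilon(\g)^\gamma=\g^{\alpha\beta}\big(\Gamma(\g)-\Gamma(g)\big)^\gamma_{\alpha\beta},\qquad \mc R(\g)=-2\Ric(\g)+\mc L_{\Upsilon}\g+2\Ric(g)-2T .$$
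For $h=g+V$ and $\Box_h=h^{\alpha\beta}\nabla_\alpha\nabla_\beta$, the standard formula gives
\begin{align}
\mc R(h)&=\Box_hV+\mc S(V)-2T,&\mc S(V)&=\nabla V*\nabla V+O(V),\nonumber\\
\mc R(h+U)&=\mc R(h)+\mc P_hU+B_h(U,U)+\dots,&\mc P_hU&=\Box_hU+\nabla V*\nabla U,\label{eq:expand}
\end{align}
where $B_h$ is symmetric and $B_h(U,U)=U*\nabla^2U+\nabla U*\nabla U$. Each product $*$ contains exactly two contractions with $h^{-1}$. The only term of $B_h$ in which no derivative index is contracted is $\frac12\nabla_\alpha U\cdot\nabla_\beta U$. The omitted terms are smooth multiples of $U$, $U\nabla^2V$, $U\nabla V\nabla U$, $U^2\nabla^2U$ and $U\nabla U\nabla U$.

Over $\Omega$ the Bianchi identity reads, with all operations taken with respect to $\g$,
\begin{equation}\label{eq:bianchi}
\Box\Upsilon+\Ric\cdot\Upsilon=\operatorname{div}\big(\mc R-\tfrac12(\operatorname{tr}\mc R)\g\big).
\end{equation}
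Hence Theorem \ref{thm:waves}(a) holds if $\mc R(\g)=0$ and the data satisfy $\Upsilon=0$ and the vacuum constraints over $\Omega$.

\subsection{Sources that move slowly}

The wave operator gains two derivatives on sources carried by slow particles. This is familiar for dust \cite{CBF} and in kinetic theory \cite{BGP}. In this subsection all functions are independent of $z$.

\begin{definition}
A Hilbert space valued source $S$ is \emph{convected in $H^s$ with size $A(t)$} if $S=\pi F$, where $\pi$ is a linear contraction, the \emph{lift} $F$ takes values in a Hilbert space carrying commuting operators $\ms v_1,\ms v_2$ of norm at most $2v_0$, and
$$\|F\|_{L^\infty([0,t];H^s)}+\|LF\|_{L^1([0,t];H^s)}\lesssim A(t),\qquad L=\p_t+\ms v\cdot\p_x .$$
Tensors are lifted componentwise.
\end{definition}

Our basic example is $S=\sum_jA_j(t,x-X_j(t))$ with $|\dot X_j|\le v_0$. Let $\mathbf e(v)=((v/2v_0)^\alpha)_\alpha\in\ell^2(\mathbb N^2)$, and let $\ms v_i$ be $2v_0$ times the backward shifts, so that $\ms v_i\mathbf e(v)=v_i\mathbf e(v)$. We take $F=\sum A_j\otimes\mathbf e(\dot X_j)$. Then $LF$ is a sum of the same form as $S$, with profiles $\p_t(A_j\otimes\mathbf e(\dot X_j))$, and it can be lifted in turn.

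\begin{lemma}\label{lem:conv}
Let $\Box_hU=S$ and $U[0]=0$, where $S$ is convected in $H^s$ with size $A$. Assume either that $h=g$ and $s=-1$, or that $s=0$ and $|\Lambda^k(V,\p V)|\le\e$.
\begin{enumerate}
\item We have $\|(U,\p U,\p^2U)(t)\|_{H^s}\lesssim A(t)$.
\item In the first case, suppose also that $F(0)=0$ and that $LF$ is convected in $H^{-1}$ with size $A$. Then $\|(U,\p U)(t)\|_{L^N}\lesssim A(t)+\|F(t)\|_{W^{-1,N}}$, and $\nabla^2U$ is convected in $H^{-1}$ with size $A$.
\end{enumerate}
The same holds with $\Lambda^j$ applied to both hypotheses and conclusions, where $j\le k$ if $h\ne g$.
\end{lemma}

\begin{proof}
Solve $\Box_h\mathbf U=F$ with zero data, so that $U=\pi\mathbf U$, and let $Z=L\mathbf U$. Substituting $\p_t=L-\ms v\cdot\p_x$ turns the equation into Poisson's equation, perturbed by second order terms with coefficients $O(v_0+\e)$. If $v_0$ is small in terms of $K$ and $N$, the Calder\'on--Zygmund inequality gives at each time
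\begin{equation}\label{eq:static}
\|\p^2\mathbf U\|_{\mc X}\lesssim\|(F,\p Z,\p\mathbf U,\mathbf U)\|_{\mc X},\qquad \mc X=H^s,\ \text{ or } \mc X=W^{-1,N}\text{ if }h=g.
\end{equation}
Moreover $\Box_hZ=LF+\ms C\mathbf U$, where $\ms C=[\Box_h,L]$ has order two, and $Z[0]$ is controlled by $F(0)$. The energy estimate for $Z$, \eqref{eq:static} and Gr\"onwall's inequality give (a).

In (b) we have $Z[0]=0$ and $L\ms C\mathbf U=\ms CZ+[L,\ms C]\mathbf U$. So (a) applies to both sources in the equation for $Z$, and Gr\"onwall's inequality gives $\|(Z,\p Z,\p^2Z)\|_{H^{-1}}\lesssim A$. Now use \eqref{eq:static} and $L^2\subset W^{-1,N}$. The last statement follows by commuting with $\e\p_x$.
\end{proof}

\subsection{A trilinear estimate}

We write $\Box^a=a^{\alpha\beta}\p_\alpha\p_\beta$. Frequencies in the next lemma are spacetime frequencies on $\R\times\T^3$.

\begin{lemma}\label{lem:tri}
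Let $|a-g^{-1}|\lesssim\e$ and $|\p a|\lesssim A$, where $A\ge1$. Let $f_1,f_2$ have frequencies of size $\mu_1,\mu_2\ge1$, and let $f_3$ have frequencies $\lesssim\mu_3=\max(\mu_1,\mu_2)$. Assume that the lines spanned by a frequency of $f_1$ and a frequency of $f_2$ always form an angle at least $\vartheta$. Then for smooth $\beta(x)$
$$\Big|\int\beta f_1f_2f_3\Big|\lesssim\vartheta^{-C}\bigg(\e\prod_i\|f_i\|_{Y_i}+\frac A{\min(\mu_1,\mu_2)}\prod_i\Big(\|f_i\|_{X_i}+\frac{\|\Box^af_i\|_{X_i'}}{A\mu_i}\Big)\bigg).$$
Here $(Y_i)$ and $(X_i)$ are triples of mixed Lebesgue norms for which H\"older's inequality holds, and it must still hold when one $X_i$ is replaced by $X_i'$.
\end{lemma}

\begin{proof}
Let $\mu_1\zeta$ and $\mu_2\xi$ be the two frequencies. A Lorentzian metric vanishes on no 2-plane, so $\Sigma=g(\zeta,\xi)^2+g(\zeta,\zeta)^2+g(\xi,\xi)^2\gtrsim\vartheta^4$. Dividing by $\Sigma$, we get
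$$1=q_0\,g(\zeta,\xi)+q_1\,g(\zeta,\zeta)+q_2\,g(\xi,\xi)$$
with smooth $q_i(x,\zeta,\xi)$. Cut off the $q_i$ and take their Fourier transforms in $(\zeta,\xi)$. This writes $f_1f_2$ as a rapidly convergent superposition, with smooth coefficients of total size $\vartheta^{-C}$, of
$$(\mu_1\mu_2)^{-1}g^{-1}(df_1,df_2),\qquad\mu_1^{-2}f_2\,\Box^{g^{-1}}f_1,\qquad\mu_2^{-2}f_1\,\Box^{g^{-1}}f_2,$$
in which each $f_i$ is translated at scale $1/\mu_i$. Replacing $g^{-1}$ by $a$ costs the first term of the bound. The last two expressions are then estimated directly. For the first, put $\Box'=\p_\alpha a^{\alpha\beta}\p_\beta$, use
$$2a(df_1,df_2)=\Box'(f_1f_2)-f_1\Box'f_2-f_2\Box'f_1,$$
and move $\Box'$ onto $\beta f_3$. Commuting $\Box'$ with $\beta$ or with a translation, or replacing it by $\Box^a$, costs $A\mu_i\|f_i\|_{X_i}$.
\end{proof}

\section{Wave packets}

\subsection{The rays}

We denote points of the support of $f$ by $\ms z$, and the corresponding rays by $(X(t),l(t))$. Along a ray we use the variable $y=(x-X(t))/\e$. Functions of $y$ are periodized in $x$.

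\begin{lemma}\label{lem:rays}
There are at most $n/\la$ rays $\ms z_j$, and weights $0<m_j\lesssim\la/n$, such that for $|t|\le1$:
\begin{enumerate}
\item Each disc of radius $\e$ contains $\lesssim n$ of the points $X_j$. For each $(x,l)$ there are $\lesssim|\log\la|$ rays with $|X_j-x|\le2\rho$ and $|l_j-l|\le\la^{2c_1}$.
\item If $i\ne j$ and $|X_i-X_j|\le4\rho$, then $|l_i-l_j|\ge\la^{1/5}$. The function $\mf p(t,x)=\sum\la|l_i-l_j|^{-2}$, summed over the pairs $i\neq j$ within $2\rho$ of $x$, satisfies $\mf p\le\la^{3/5-Cc_1}$ and $\|\mf p\|_{L^2L^2}+\|\mf p(0)\|\le\eta$.
\item For finitely many prescribed profiles $A(t,\ms z,y)$, which are bounded together with $\p_tA$ in the Schwartz class in $y$, and for their lifts, we have $\|\langle A\rangle\|_{W^{-1,N}}\lesssim\delta$, where
$$\langle A\rangle=\e^{-2}\sum_jm_jA(t,\ms z_j,y)-\e^{-2}\int A(t,\ms z,y)f\,d\ms z .$$
\end{enumerate}
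\end{lemma}

\begin{proof}
Draw $\mc M=\lfloor n/\la\rfloor$ independent points with law $f/\int f$. Two rays \emph{conflict} if they violate the first claim of (b) at some time. With doubled constants a conflict persists for a time $\gtrsim\rho\la^{-1/5}$. Hence a given ray conflicts with a random one with probability $\lesssim\rho\la^{3/5}\ll1/\mc M$. Delete all rays that are in a conflict. A ray drawn at $\ms z$ survives with probability $\pi(\ms z)\ge\frac12$, and we give it the weight $\int f/(\mc M\pi(\ms z))$. Then $\langle A\rangle$ has mean zero.

Part (a) holds with probability close to one, by Chernoff's bound on a fine grid. By (a), $\|\mf p(t)\|^2$ is at most $\la^{-Cc_1}\rho^2\sum\la^2|l_i-l_j|^{-4}$, summed over the overlapping pairs. The mean of this is at most $\la^{-Cc_1}\mc M^2\rho^4\la^{2-2/5}$, and Markov's inequality gives (b).

For (c), note that $(1-\Delta)^{-1/2}(\e^{-2}A)$ is bounded by $(\e+|x-X|)^{-1}$. Redrawing one point changes only its own term and the terms in conflict with its old or new position. With overwhelming probability there are $O(|\log\la|)$ of these. We use the Efron--Stein moment inequality \cite{BBLM}: if $Z_j$ is obtained from a function $Z$ of independent variables by redrawing the $j$-th one, then $\|Z-\mathbb EZ\|_q\lesssim_q\|(\sum_j|Z-Z_j|^2)^{1/2}\|_q$ for $q\ge2$. It bounds every such norm of $(1-\Delta)^{-1/2}\langle A\rangle(t,x)$ by $\mc M^{-1/2}|\log\la|^C\le\delta\la^{c_3/10}$. Lifts are treated coordinate by coordinate, since their coordinates decay geometrically. We conclude by Markov's inequality with large $q$ on a fine grid.
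\end{proof}

Let $\|b_j\|_q=(\sum m_j|b_j|^q)^{1/q}$ for $q\in\{2,N\}$. Part (a) gives $\sum m_j\e^{-2}\langle y\rangle^{-3}\lesssim1$. By H\"older's inequality and duality,
\begin{equation}\label{eq:sum}
\begin{gathered}
\big\|\,\|\langle y\rangle^{-2}G(X_j+\e y)\|_{H^s_y}\big\|_q\lesssim\|\Lambda^sG\|_{L^q},\qquad
\Big\|\sum m_j\e^{-2}A_j\Big\|_{L^q}\lesssim\big\|\,\|\langle y\rangle^7A_j\|_{L^q_y}\big\|_q,\\
\Big\|\sum m_j\e^{-2}A_j\Big\|_{W^{-1,q}}\lesssim\e\,\big\|\,\|\langle y\rangle^7A_j\|_{L^q_y}\big\|_q\qquad\text{if }\int A_j\,dy=0 .
\end{gathered}
\end{equation}
The last inequality also uses Poincar\'e's inequality.

\subsection{A single packet}

We call a $z$-independent $V$ \emph{admissible} if, for all $s\geq 0$ and $\alpha\ne0$,
$$|\Lambda^k(V,\p V)|\le\e\la^{c_3/4},\qquad|\Lambda^{k+s}\p V|\lesssim_s\e\la^{-c_1s},\qquad|\p^\alpha V|\lesssim_\alpha\e\ell^{1-|\alpha|}.$$
Fix such a $V$, put $h=g+V$, and fix a ray $(t,Z(t),X(t))$. Its phase is
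$$\varphi=l_z(z-Z)+\xi\cdot(x-X)+\Theta(t),\qquad\Theta(0)=0,$$
where $\dot\Theta=O(V)$ is chosen to make $d\varphi$ null for $h$ at $x=X$. Let $e$ be a parallel complex covector with $e\cdot e=e\cdot l=0$ and $e\cdot\bar e=1$, depending smoothly on $\ms z$. The plane $\ms N=\operatorname{span}(l,e)$ is totally null. We write tensors in a frame which is parallel along the ray and constant in $x$. Let $\nu=(l^t\sqrt{|g|})^{-1/2}$ along the ray.

Taylor expansion in the variables $(t,y)$ gives
$$\la\,\nu^{-1}e^{-i\varphi/\la}\,\mc P_h\,\nu e^{i\varphi/\la}=2l^t\,(i\p_t-H-\ms W+\e\ms E).$$
The term of order $\e^{-1}$ vanishes by the geodesic equation. As usual for Gaussian beams, $H$ is a real quadratic form in $(y,D_y)$ with smooth coefficients, and the choice of $\nu$ makes it symmetric. Further,
$$\ms W=\alpha_0\cdot\la^{-1}\big(V(t,X+\e y)-V(t,X)\big)+\e^{-1}(\alpha_1\cdot y+\alpha_2\cdot D_y),$$
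where the $\alpha_i$ are real smooth functions of $t$ and $V(t,X)$, and $\alpha_1,\alpha_2$ vanish with $V$. Finally $\ms E$ is a second order operator in which $\p_t^2$ carries a factor $\e$. Its coefficients grow polynomially in $y$. They depend smoothly on the difference appearing in $\ms W$, and on $\ms b(t,y)$ and $\ms b(t,0)$, where
$$\ms b(t,y)=\e^{-1}(V,\p V)(t,X+\e y).$$
Note that $[\p_y,\ms W]$, $[y,\ms W]$ and $\e\p_t\ms W$ are controlled by $\ms b$ itself, with no derivative. We solve
\begin{equation}\label{eq:profile}
(i\p_t-H-\ms W)\psi=0,\qquad(i\p_t-H-\ms W)\psi'=-\ms E(\psi\,e\otimes e),\qquad\psi(0)=\pi^{-1/2}e^{-|y|^2/2},
\end{equation}
and, with an even cutoff $\chi$ supported in the disc of radius two, we set
$$w_j=\la\sqrt{2m_j}\,\e^{-1}\nu\,\chi(\la^{c_1}y)\,(\psi\,e\otimes e+\e\psi')\,e^{i\varphi/\la},\qquad w=2\operatorname{Re}\sum_jw_j .$$

The data $\psi'(0)$ will lie in $\ms N\odot T^*$. We call them \emph{adapted to $V$} if the linearization of $\Upsilon$ at $h$, applied to $w_j$, has amplitude of order $\la$ at $t=0$. In general this amplitude is $\mc O(\e)$. Adapted data exist: the linearization contains one contraction, so its term of order $\e$ has its free index in $\ms N$. A correction $e\odot\beta$ contributes a multiple of $(l\cdot\beta)e-(e\cdot\beta)l$, and we can solve for $\beta$ linearly. Only adapted data, and a small modification of them, are used below.

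Let $D_j$ be $2B_h(w_j,\bar w_j)$ without the terms containing $\ddot\Theta$, $\p_t^2\psi$, $\p_t\p_y\psi$ or a time derivative of $\psi'$. The removed terms are $\mc O(\e^3)$. By the description of $B_h$,
\begin{equation}\label{eq:diag}
D=\sum_jD_j,\qquad D_j=m_j\e^{-2}\big(2\nu^2|\psi|^2\,l\otimes l+\e D_j'\big).
\end{equation}
Here $D_j'$ is quadratic in $\psi,\psi'$ and their first two $y$-derivatives, with coefficients depending on $V$ but not on $\p V$. A superscript $0$ refers to $V=0$ with adapted data, for $|t|\le1$. We put
$$\mc N(V)=\|\Lambda^k(V,\p V)\|_{L^N}+\|\Lambda^{k+20}(V,\p V)\|,\qquad I(t)=\int_0^t\mc N(V).$$
Let $\Sigma^s$ be the space with norm $\sum_{|\alpha|+|\beta|\le s}\|y^\alpha\p_y^\beta\psi\|_{L^2}$.

\begin{lemma}\label{lem:packet}
Let $V$ be admissible.
\begin{enumerate}
\item We have $\|\psi\|_{\Sigma^s}+\|\psi'\|_{\Sigma^{s-10}}\lesssim1+\la^{-c_1(s-k)}$, $|(\la\p)^\alpha w_j|\lesssim\la n^{-1/2}\langle y\rangle^{-3}$ and $|\p^\alpha D|\lesssim\ell^{-|\alpha|}$.
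\item The amplitudes of $\mc P_hw_j$ and $B_h(w_j,w_j)$ are $\mc O(\la)$.
\item $D^0=2T+\langle A^0\rangle+O(\la)$, where $A^0$ is the profile in \eqref{eq:diag} and the error is bounded in $C^\infty$.
\item Suppose that $\mc N(V)$ and $\e\big\|\,\|\psi'-\psi'^0\|_{\Sigma^{k+10}}\big\|_2$ are $\lesssim\delta$ at $t=0$. Then $D-D^0=S_1+S_2$, where $\Lambda^kS_2$ is convected in $L^2$ with size $\delta+I$, and $\Lambda^{k+20}S_1$ is convected in $H^{-1}$ with size $I$. Moreover $\Lambda^{k+1}S_1$ satisfies the hypotheses of Lemma \ref{lem:conv}(b) with size $I$, and the lift $F$ of $S_1$ obeys $\|\Lambda^kF\|_{W^{-1,N}}\lesssim I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The flow of $H+\ms W$ is unitary. Commuting with $y$ and $\p_y$ gives the first bound. Time derivatives are read off from \eqref{eq:profile}, and each one after the first costs at most $\ell^{-1}$. The other bounds follow, using Lemma \ref{lem:rays}(a) for $D$. Since $c_1k\ge100$, the effect of the cutoff is negligible.

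(b) The first claim follows from \eqref{eq:profile}. Next, $\ms E(\psi\,e\otimes e)$ lies in $\ms N\odot T^*$ up to $\mc O(\e)$. Indeed, a connection term changes only one index. A term $\nabla V*(l\otimes e\otimes e)$ with both free indices on $\nabla V$ must contract two elements of $\ms N$, so it vanishes. Hence $\psi'\in\ms N\odot T^*+\mc O(\e)$. At order one, each term of $B_h(w_j,w_j)$ is a product of six elements of $\ms N$ with two contractions. At order $\e$, only one element or one contraction is altered. The other contraction still vanishes.

(c) For $V=0$, $\psi$ is even in $y$, while $\psi'$ and $D'_j$ are odd up to $O(\e)$. In the integral defining $\langle A^0\rangle$, change variables to $(y,\xi(t))$ and expand in $\e$. The leading term is $2T$, and the next one vanishes by parity.

(d) Let $b^s=\|\langle y\rangle^{-2}\ms b\|_{H^s}$ and $d^s=\|\psi-\psi^0\|_{\Sigma^{s+1}}$, for $k\le s\le k+20$. The difference $\psi-\psi^0$ solves the first equation in \eqref{eq:profile} with source $\ms W\psi^0$, and $\psi^0$ is Gaussian. Commute this equation $s+1$ times. If at most $k$ derivatives fall on $\ms W$, that factor is bounded. Otherwise at most $21$ fall on $\psi-\psi^0$, which we bound in weighted $L^\infty$ by (a). Thus $\frac{d}{dt}d^s\lesssim d^s+b^s$, and \eqref{eq:sum} gives
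$$\|d^k\|_N+\|d^{k+20}\|_2\lesssim\e^{-1}I .$$
In the same way $\big\|\,\|\psi'-\psi'^0\|_{\Sigma^{k+10}}\big\|_2\lesssim\e^{-1}(\delta+I)$.

Let $S_1$ come from $A=|\psi|^2-|\psi^0|^2$, and $S_2$ from $D_j'-D_j'^0$. In each product we put the weights on the factor with fewer derivatives. Then $\langle y\rangle^7A$ is bounded in $H^{s+1}$ by $d^s$, and $\langle y\rangle^7\p_tA$ in $H^{s-1}$ by $d^s+b^s$. The potential drops out of $\p_t|\psi|^2$, so $\p_t^2|\psi|^2$ involves $\ms W$ only through $[\p_y,\ms W]$, $\e^{-1}\alpha_2$ and $\e^{-1}\dot\alpha_2$. Hence $\langle y\rangle^7\p_t^2A$ is bounded in $H^{k}$ by $d^{k+20}+b^{k+20}$. These three functions have integral zero, so \eqref{eq:sum} gives the claims on $S_1$. Finally $\p_tD_j'$ involves only $\ms b$ and four $y$-derivatives of the profiles, which gives the claim on $S_2$.
\end{proof}

\subsection{Interactions}

\begin{lemma}\label{lem:pairs}
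There is a real sum $w'$ of terms $\mc O(\la^2|l_i-l_j|^{-2})\,e^{i(\pm\varphi_i\pm\varphi_j)/\la}$, $i\ne j$, each supported where the two packets overlap, such that $E=\mc R(h+w+w')-\mc R(h)-D$ satisfies
$$|(\la\p)^\alpha\Pi_1E|+\e^{-1}|(\la\p)^\alpha\Pi_0E|\lesssim\la^{-Cc_1}(\mf p+\la).$$
\end{lemma}

\begin{proof}
Let $\Phi=\varphi_i\pm\varphi_j$ and $\omega=h^{-1}(d\Phi,d\Phi)$. On the overlap $|\omega|\sim|l_i-l_j|^2$, because $|l_i-l_j|^2\ge\la^{2/5}\gg\rho$. We have $\la^2e^{-i\Phi/\la}\mc P_he^{i\Phi/\la}=-\omega+\mc T$, where $\mc T$ maps $\mc O(A)$ to $\mc O(\e A)$. Each term of the Neumann series gains $\la^{1/10-Cc_1}$. So a finite sum cancels the corresponding term of $B_h(w,w)$ up to a negligible error.

The bound on $\Pi_1E$ now follows from \eqref{eq:expand} and Lemma \ref{lem:packet}(b). The $z$-frequencies of $w$ are odd multiples of $1/\la$ and those of $w'$ are even. So $\Pi_0E$ contains no term of odd degree in $w$. The other terms have size $\mf p^2$, $\la\mf p$ or $\e^3$, or are smaller.
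\end{proof}

Since $|\p w|$ may be as large as $n^{1/2}$, a plain energy estimate would lose a factor $e^{\sqrt n}$. The next lemma replaces $n^{1/2}$ by $|\log\la|^{1/2}$.

\begin{lemma}\label{lem:energy}
On $[0,t]$, let $|a-g^{-1}|\lesssim\e$ and $|\p a|\le\la^{-0.3}$, and set $\|\phi\|_*=\|(\phi,\p\phi)\|_{L^\infty L^2}+\la^{0.9}\|\Box^a\phi\|_{L^2L^2}$. Let $\ms w$ be a component of $\la^{-1}(\la\p)^\alpha w$ times a smooth function of $x$. Then
$$\Big|\int_0^t\!\!\int\ms w\,\p\phi\,\p\phi'\Big|\lesssim|\log\la|^{1/2}\|\p\phi\|_{L^2L^2}\|\p\phi'\|_{L^2L^2}+\la^{0.05}\|\phi\|_*\|\phi'\|_* .$$
\end{lemma}

\begin{proof}
Multiply all three factors by a time cutoff $\zeta$ which varies at scale $\la^{0.1}$ near the endpoints. The error is acceptable. Put $v=\zeta\p\phi$, $v'=\zeta\p\phi'$ and $\vartheta=\la^{2c_1}$. A partition of unity in $l_j(t)$ at scale $\vartheta$ gives $\zeta\ms w=\sum_\sigma\ms w_\sigma$. Up to negligible errors, $\ms w_\sigma$ has spacetime frequencies within $C\vartheta/\la$ of $\pm l_\sigma/\la$. By Lemma \ref{lem:rays}(a) and Cauchy--Schwarz, $\sum_\sigma|\ms w_\sigma|^2\lesssim|\log\la|$.

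Let $Q_\sigma$ localize the frequency to a double cone around $l_\sigma$, whose aperture is a large multiple of $\vartheta$. These cones have bounded overlap. By Cauchy--Schwarz in $\sigma$, the terms containing $Q_\sigma v$ or $Q_\sigma v'$ are bounded by the first term on the right.

In the remaining terms both frequencies lie outside the cone. They are then $\gtrsim\vartheta/\la$, and comparable up to a factor $\vartheta^{-1}$. Let $v_\mu$ be the dyadic pieces of $(1-Q_\sigma)v$. We write $v=\p(\zeta\phi)-\phi\,\p\zeta$ and apply Calder\'on's commutator theorem to the sum of the multipliers with random signs. This gives
$$\sum_\mu\mu^{-2}\|\Box^av_\mu\|^2_{L^2L^2}\lesssim\vartheta^{-C}\la^{-1.8}\|\phi\|_*^2 .$$
Also $\la|\Box^a\ms w_\sigma|\le\la^{-0.9}$. We use Lemma \ref{lem:tri} with $A=\la^{-0.9}$ and the norms $L^\infty,L^2,L^2$ on spacetime. Summing over $\mu$ and $\sigma$ leaves the factor $\la^{0.1-Cc_1}$.
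\end{proof}

\section{The vacuum solutions}\label{sec:vacuum}

\subsection{The initial data}

Let $\chi_0(t)$ vanish near $t=-1$ and equal $1$ for $t\ge0$. Let $V_*$ solve $\Box_gV_*=-\chi_0\langle A^0\rangle$, with zero data at $t=-1$. We choose the rays so that Lemma \ref{lem:rays}(c) applies to $A^0$, to the profile of the divergence used below, and to their derivatives of order at most $3k$. Lemma \ref{lem:conv} gives $\|\Lambda^{2k}(V_*,\p V_*)\|_{L^N}\lesssim\delta$. Energy estimates give $|\p^\alpha V_*|\lesssim\la^{-2}\e^{-|\alpha|}$ for all $\alpha$. Together with the equation, these show that $V_*$ is admissible.

Let $h_*=g+V_*$ and $\g_*=h_*+w_*+w_*'$, where the packets have data adapted to $V_*$. We measure errors at $t=0$ in the norms
$$\|F\|_{\mc Y^s}=\sum_{|\alpha|\le N+1}\|(\la\p_{x,z})^\alpha\Pi_1F\|_{H^s}+n^{-1}\|(\la\p_x)^\alpha\Lambda^{-1}\Pi_0F\|_{H^{s+1}} .$$

\begin{lemma}\label{lem:defect}
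At $t=0$ we have $\Upsilon(\g_*)=\Upsilon_1+\Upsilon_2$ and $\Ric(\g_*)-\Ric(g)+T=E_1+E_2$, where $\Upsilon_1,E_1=\mc O(\e)$ are independent of $z$ and
$$\|\Lambda^{k+30}(\Upsilon_1,\p\Upsilon_1,E_1)\|\lesssim\delta,\qquad\|\Upsilon_2\|_{\mc Y^0}+\|E_2\|_{\mc Y^{-1}}\le\eta .$$
\end{lemma}

\begin{proof}
Take $\Upsilon_1=\Upsilon(h_*)$. Its linear part solves a wave equation whose source is the divergence of the trace reversal of $\chi_0\langle A^0\rangle$, plus terms linear in $(V_*,\p V_*)$. The leading term of $A^0$ is a multiple of $l\otimes l$, and $l^\alpha\p_\alpha$ is tangent to the ray. So this divergence again has a bounded profile. Lemma \ref{lem:conv}(a) gives the bound for the linear part, and the nonlinear part is estimated directly.

The terms of $\Pi_1\Upsilon_2$ and $\la\p\Pi_1\Upsilon_2$ have size $\la^{-Cc_1}(\mf p+\la)$ at $t=0$, because the data are adapted. The mean $\Pi_0\Upsilon_2$ has three kinds of terms.

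First, there are the products of $w_j$ and $\bar w_j$. At order $\la$ they are multiples of $\pm i|\psi|^2l$, which cancel. So they are $\mc O(\e^3)$.

Second, there are the terms $\Upsilon_{ij}$ with phase $\varphi_i-\varphi_j$ that are bilinear in $w_i,\bar w_j$. Apply \eqref{eq:bianchi} to $h_*+\tau w_i+\tau'\bar w_j+\tau\tau'w'_{ij}$ and take the coefficient of $\tau\tau'$. The coefficients of $1,\tau,\tau'$ in $\Upsilon$ are $\mc O(\e)$, and the coefficient of $\tau\tau'$ in $\mc R$ is $\mc O(\e^3)$. So $\Upsilon_{ij}$ solves a wave equation whose source has amplitude $\mc O(\e/\la)$. Iterating the equation as in Lemma \ref{lem:pairs}, we see that $\Upsilon_{ij}$ has amplitude $\mc O(\e\la|l_i-l_j|^{-2})$. Its spatial frequency is comparable to its full frequency. So the sum of these terms is at most $\e\eta$ in $L^2$, and its derivatives are at most $\e\eta$ in $H^{-1}$.

Third, the terms of higher order and their derivatives have size at most $\la^{-Cc_1}(\mf p+\la)$.

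The Ricci defect equals $\frac12(\mc L_\Upsilon\g_*-\mc R(\g_*))$. We take $2E_1=\mc L_{\Upsilon_1}h_*-\mc R(h_*)-D_*$, and note that
$$\mc R(h_*)+D_*=(\Box_{h_*}-\Box_g)V_*+\mc S(V_*)+(D_*-D^0)+O(\la).$$
At $t=0$ we have $\psi=\psi^0$, so every term has size $\delta$. The bound on $E_2$ follows from Lemma \ref{lem:pairs} and the estimates above.
\end{proof}

\begin{proposition}\label{prop:data}
There are smooth data $\g[0]$ satisfying $\Upsilon=0$ and the vacuum constraints over $\Omega$, data $\psi_j'(0)$ as in Lemma \ref{lem:packet}(d), and $z$-independent $\mf d=\mc O(\e)$ with $\|\Lambda^{k+30}\mf d\|_{\mc H^2}\lesssim\delta$, such that the following holds. If $V$ is admissible and
$$V[0]=V^{\rm in}:=P_{\le1/\ell}(V_*[0]+\mf d),$$
then $u[0]=(\g-h-w-w')[0]$ has norm at most $\eta$ in $\mc Y^1\times\mc Y^0$, and $P_{\le\mu_0}\Pi_0u[0]$ is negligible.
\end{proposition}

\begin{proof}
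\step1 the constraints. We look for the data of $e^\phi(\g_*+t\,\mc DY)$, where $Y=(\phi,X)$ consists of a function and a vector field on $\T^3$. Here $\mc DY$ is linear in $\p Y$ with smooth coefficients. We choose it so that, linearized at $g$, the second fundamental form changes by $\mc L_X\bar g-\frac12(\operatorname{div}X)\bar g$ up to terms of order zero, where $\bar g$ is the induced metric. The constraints, written in terms of the Einstein tensor, contain no undifferentiated $Y$. They take the form
$$\mc AY=E_1'+E_2'+\mc B(Y),\qquad\mc B(Y)=(\g_*-g)\,\p^2Y+(\g_*-g,\p(\g_*-g))\,\p Y+\p Y\p Y,$$
with coefficients smooth in $\g_*$. The $E_i'$ obey the same bounds as the $E_i$. The operator $\mc A$ is smooth and independent of $z$ and $\la$, and its principal part is $\Delta_{\bar g}$ times the identity.

By Aronszajn's unique continuation theorem, no non-zero element of $\ker\mc A^*$ vanishes on an open set. So the cokernel is spanned by smooth sources supported away from $\Omega$. Hence there is an operator $\mc K$, bounded from $H^s$ to $H^{s+2}$ for all $s$, with $\mc A\mc K=1$ over $\Omega$. After averaging it commutes with translations in $z$, and by interpolation it maps $\mc Y^{-1}$ to $\mc Y^1$.

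Put $Y=Y_1+Y_2$ with $Y_1=(\phi_1,X_1)=\mc KE_1'$. Then $\|\mc B(Y_1)\|_{\mc Y^{-1}}\le\eta$. We claim that $Y_2\mapsto\mc K(E_2'+\mc B(Y_1+Y_2))$ is a contraction on a ball of radius $C\eta$ in $\mc Y^1$. Write the first term of $\mc B$ in divergence form, and use $|\g_*-g|=o(\e)$ and $\|\Lambda^{-1}\p F\|\le\e^{-1}\|F\|$. In the second term the coefficient has mean $o(1)$ and size $O(n^{1/2})$. This size is compensated by a factor $\la$ in the $\Pi_1$ part, and by the weight $n^{-1}$ in the $\Pi_0$ part. The quadratic term has size $\la^{-1}\eta^2$ in $L^2$ and $\la^{-1/2}\eta^2$ in $L^{4/3}$. Since $\Lambda^{-1}\Pi_0\colon L^{4/3}\to L^2$ has norm $\lesssim\la^{-1/4}$ and $\la^{-3/4}\eta\ll1$, the claim follows. The solution is smooth by elliptic regularity.

\step2 the gauge. We change $\p_t\g_{t\alpha}$ to achieve $\Upsilon=0$. This does not affect the constraints, and the change is linear in $(\Upsilon(\g_*),\p Y)$. Let $\mf d$ be the sum of $((e^{\phi_1}-1)h_*)[0]$ and the terms in $\p_t\g$ that are linear in $(\Upsilon_1,\p Y_1)$ with coefficients evaluated at $g$. Then
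$$\g[0]=(h_*+(1+\phi_1)w_*+w_*')[0]+\mf d+u_*,\qquad\|u_*\|_{\mc Y^1\times\mc Y^0}\le\eta .$$
We move $P_{\le4\mu_0}\Pi_0u_*$ into $\mf d$. This is allowed because $(\e\mu_0)^{k+31}\eta\le\delta$.

\step3 comparison. Take $\psi'(0)=\psi_*'(0)+\e^{-1}\phi_1(X_j)\psi(0)\,e\otimes e$. At $t=0$ the metric $h$ is conformal to $h_*$ up to $O(\eta)$, so the two values of $\dot\Theta$ differ by $O(\eta)$. Also $\phi_1-\phi_1(X_j)=\mc O(\la)$ on the packet. Therefore $w[0]=(1+\phi_1)w_*[0]$ up to an acceptable error.

The terms $\Pi_1w'$ and $\Pi_1w_*'$ are themselves acceptable. In $\Pi_0w'$ only the phases $\varphi_i-\varphi_j$ occur, and the two constructions have the same phases at $t=0$. For $t\le\e$ their amplitudes and their $d\varphi$ differ by $\mc O(\e)$. So the two values of $\omega$ in Lemma \ref{lem:pairs} have relative difference $\mc O(\e|l_i-l_j|^{-1})$. The frequency is $\sim|l_i-l_j|/\la$, and thus $|\p\Pi_0(w'-w_*')|\le\la^{-Cc_1}\e\,\mf p$ at $t=0$. This is acceptable. The frequency is $\gtrsim\la^{-4/5}$, so the low frequency part is negligible.
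\end{proof}

\subsection{The remainder}

The low frequencies of the mean of the remainder are too large to be left out of the phases. We remove them here and return them to $V$ in the next subsection.

Let $J$ be $P_{\le\mu_0}$ followed by convolution in time with $\mu_0\chi_1(\mu_0t)$. Here $\chi_1\in C_c^\infty((0,1))$ has integral one and vanishing first moment, and functions are extended by zero to $t<0$. For an unknown $u$ put
$$q=\Pi_0u,\qquad r_0=(1-J)q,\qquad r_1=\Pi_1u,\qquad r=r_0+r_1,\qquad\g=h+w+w'+r .$$
Given a negligible tensor $\ms e$, we consider
\begin{equation}\label{eq:rem}
\Box_hu+\mc F=0,\qquad\mc F=\mc R(\g)-\mc R(h)-D-\Box_hr-\ms e .
\end{equation}
This is a quasilinear wave system with principal part $\Box_\g u$. The operator $J$ is causal and smoothing, so the usual local theory applies.

\begin{proposition}\label{prop:rem}
For $V$ and $u[0]$ as in Proposition \ref{prop:data}, equation \eqref{eq:rem} has a unique smooth solution on $[0,1]$. It satisfies $\|r\|_{L^\infty}+\|\p r\|\lesssim\la^{0.78}$ and $\|Jq[t]\|_{\mc H^2}\le\la^{0.77}$.
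\end{proposition}

\begin{proof}
Let
$$\mc E=\sum_{|\alpha|\le N}\|\p(\la\p)^\alpha u\|,\qquad M(t)=\eta+\sup_{[0,t]}\big(\mc E+\la^{-1}\|r_0\|\big),\qquad\mc Z=\sum_{|\alpha|\le N/2+1}\|\p(\la\p)^\alpha r\|_{L^\infty}.$$
Initially $M\lesssim\eta$, where the time derivatives are computed from the equation. We assume on $[0,t]$ that
\begin{equation}\label{eq:boot}
M\le\la^{0.78},\qquad\|\p r_0\|\le\la^{1.27},\qquad\int_0^t\mc Z\le1,
\end{equation}
and we improve these bounds. By Sobolev's inequality, $|r|\lesssim M$ and $|\p\g|\lesssim\la^{-0.22}$. Since $n^{-N}\le\la^{100}$, frequencies above $n/\la$ can be ignored in terms with at most $N/2+3$ derivatives. By \eqref{eq:expand} and Lemma \ref{lem:pairs},
\begin{equation}\label{eq:crude}
\|(\la\p)^\alpha\mc F\|_{L^1L^2}\lesssim n^CM\quad\text{for }|\alpha|<N,\qquad\|P_{\le\mu_0}\mc F\|_{L^\infty L^2}\lesssim n^CM .
\end{equation}
For the second bound we estimate the terms quadratic in $r$ in $L^1$ and use $\mu_0M\le1$.

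\step1 the mean. Write $\Pi_0\mc F=G+G'$ with $G=\Pi_0(2B_g(w,r_1)+B_g(r_1,r_1))$. Then
$$\|G'\|_{L^1L^2}\lesssim n^C\e M .$$
Indeed, apart from $\Pi_0E$ and $B_g(r_0,r_0)$, every term of $G'$ contains one of the factors $V$, $\p V$, $\g-h$, $\la\p^2h$ or $\la^{-1}(\la\p)^\alpha w'$, all of which are $O(\e)$. By \eqref{eq:boot} and the equation, $\|\p^2r_0\|\lesssim n^C\la^{0.27}$. So $\|B_g(r_0,r_0)\|\lesssim n^C\la^{1.54}\le\e\eta$.

We estimate the effect of $G$ by duality. Let $\phi$ be a $z$-independent solution of $\Box^{h^{-1}}\phi=0$ with unit energy. We claim that
\begin{equation}\label{eq:dual}
\Big|\int_0^t\!\!\int G\,P_\mu\p_t\phi\Big|\lesssim n^CM(\mu^{-1}+\e),\qquad\mu\le n/\la .
\end{equation}
The source $G$ is a sum of products $\beta f_2f_3$. Here $f_3$ is a component of $\la^{-1}(\la\p)^\alpha r_1$ with $|\alpha|\le2$, and $f_2$ is such an expression in $w$ or in $r_1$. Put $f_1=P_\mu\p_t\phi$, and cut off all three factors at distance $\max(1/\mu,\la)$ from the endpoints. This costs $n^C(M/\mu+M^2)$. Decompose each factor in spacetime frequency.

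Since $f_1$ has $z$-frequency zero and $f_2$ does not, Lemma \ref{lem:tri} applies with $a=h^{-1}$, $\vartheta\sim1/n$ and $A=n^C$. We measure $f_i$ in $L^\infty_t$ and $\Box^af_i$ in $L^1_t$; the latter is bounded by \eqref{eq:crude} and Lemma \ref{lem:packet}(b). If $f_2$ comes from $w$, we put it in $L^\infty_x$ and get \eqref{eq:dual}. If it comes from $r_1$, we take $Y_2=L^1L^\infty$ in the first term of the lemma, which gives $n^C\e M$. In the second term we put $f_1$ in $L^\infty_x$ at the cost of a factor $\mu$, which gives $n^CM^2\le\e M$. This proves \eqref{eq:dual}.

We use \eqref{eq:dual} in the polarized energy identity. For $\mu\le1/\e$ we first differentiate the equation once in $x$. Together with the bounds on $G'$ and on the data, this gives
$$q=q'+q'',\qquad\|q'[t]\|_{\mc H^2}+\e^{-1}\|q''[t]\|_{\mc H^1}\lesssim n^CM .$$
By the equation and \eqref{eq:crude}, $\|\p^2P_{\le\mu_0}q\|\lesssim n^C\e\mu_0M$. The jump of $P_{\le\mu_0}q[t]$ at $t=0$ is negligible. Hence
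\begin{equation}\label{eq:mean}
\la^{-1}\|r_0\|\lesssim n^C\la^{c_2}M,\qquad\|\p r_0\|\lesssim n^C\e M,\qquad\|Jq[t]\|_{\mc H^2}\lesssim n^C\la^{-c_2}M .
\end{equation}
Since $c_3\ll c_2$, the first quantity is $o(M)$. The second bound improves the second assumption in \eqref{eq:boot}.

\step2 the energy. Commute \eqref{eq:rem} with $(\la\p)^\alpha$, $|\alpha|\le N$, and use the energy identity of $a=\g^{-1}$. The terms which contain exactly one factor $w$, and are otherwise quadratic in the remainder, have the form in Lemma \ref{lem:energy}. Their coefficients may be evaluated at $g$, since $\e n\le1$. The functions $\phi,\phi'$ are components of $(\la\p)^\beta u$ or $(\la\p)^\beta Jq$ with $|\beta|\le N$, or of $(\la\p_z)^{-1}r_1$. All of them satisfy $\|\phi\|_*\lesssim M$, by the equation and because $\mu_0\le\la^{-0.9}$.

The one exception is the term with an undifferentiated $r_0$. By \eqref{eq:mean} it is at most $n^C\la^{c_2}M^2$. All other terms are at most $C(1+\mc Z)M^2$, apart from the source $E$, which is at most $\eta$ in $L^2L^2$. Therefore
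$$M(t)^2\lesssim\eta^2+o(1)M(t)^2+\int_0^t\big(|\log\la|^{1/2}+\mc Z\big)M^2 .$$
So $M\le e^{C|\log\la|^{1/2}}\eta$, which improves the first assumption.

\step3 dispersion. By Bernstein's inequality and interpolation, $r_0$ contributes at most $n^C\la^{0.27}$ to $\mc Z$. For $v=(\la\p)^\alpha r_1$, divide $[0,t]$ into intervals $I$ of length at most $\e$, localize to squares of side $\e$ in $x$, and freeze the coefficients of $\Box_h$. By \eqref{eq:crude}, the resulting source is at most $n^CM$ in $L^1(I;L^2)$.

Each non-zero $z$-frequency now solves a Klein--Gordon equation in two space dimensions, with mass $\gtrsim1/\la$. At frequencies up to $n/\la$, stationary phase bounds its kernel by $n^C\la^{-2}(1+|t|/\la)^{-1}$. The $TT^*$ argument gives $\|\p v\|_{L^2(I;L^\infty)}\lesssim n^C\la^{-1/2}M$. Summing over the intervals, $\|\p v\|_{L^1L^\infty}\lesssim n^C\la^{-3/4}M=o(1)$. This improves the last assumption.
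\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:waves}]
Let $\mc V$ be the set of smooth $z$-independent $V$ on $[0,1]$, with spatial frequencies at most $2/\ell$, such that
$$V[0]=V^{\rm in},\qquad\mc N(V)(t)\le A\delta e^{At},\qquad|\p_t^aV|\le C_a\e\ell^{1-a}\quad(a\ge2).$$
This set is convex and compact in $C^\infty$. For large constants it is non-empty: add to $V_*$ the free wave with data $\mf d$, and project. By Bernstein's inequality, its elements are admissible for small $\la$. For $V\in\mc V$ we solve the linear equation
$$\Box_h\tilde V=2T-D-\mc S(V),\qquad\tilde V[0]=V_*[0]+\mf d .$$
We then solve \eqref{eq:rem} with $\ms e=\Box_h(1-P_{\le1/\ell})\tilde V$, and we map $V$ to $P_{\le1/\ell}\tilde V+Jq$.

To see that this maps $\mc V$ to itself, write $\tilde V=V_*+V_1+V_2$, where
\begin{align*}
\Box_gV_1&=-S_1,&V_1[0]&=0,\\
\Box_hV_2&=(\Box_g-\Box_h)(V_*+V_1)-S_2-\mc S(V)+O(\la),&V_2[0]&=\mf d .
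\end{align*}
Lemmas \ref{lem:conv} and \ref{lem:packet} give $\mc N(V_*+V_1)\lesssim\delta+I$. They also show that $\Lambda^k\nabla^2(V_*+V_1)$ is convected in $L^2$ with size $(\delta+I)/\e$. So the first two sources for $V_2$ are convected in $L^2$ with size $\delta+I$. The others have that size in $L^1H^1$. Both statements hold with $\Lambda^k$ applied, and thus $\|\Lambda^kV_2[t]\|_{\mc H^2}\lesssim\delta+I$. Since $H^1\subset L^N$ and $\e\la^{-20c_1}\le1$, we conclude that
$$\mc N(P_{\le1/\ell}\tilde V)\le C(\delta+I)\le2C\delta e^{At},$$
with $C$ independent of $A$ and of the $C_a$. By Proposition \ref{prop:rem}, $\mc N(Jq)\lesssim(\e\mu_0)^{k+20}\la^{0.77}\ll\delta$. So we take $A=2C+1$. Also $Jq[0]=0$.

For $s\ge k-20$, plain energy estimates and Lemma \ref{lem:packet}(a) give $|\p_x^s\p\tilde V|\lesssim\la^{90}\ell^{-s}$. Together with the bounds above, this yields $|\p_x^s\p\tilde V|\lesssim\e\ell^{-s}$ for all $s$. Now differentiate the equation in time. The derivative $\p_t^{a-2}$ of its source involves at most $a-1$ time derivatives of $V$. So the constants $C_a$ can be chosen inductively. By interpolation, $\ms e$ is negligible, as required.

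The map is continuous, by uniqueness and compactness. The Schauder--Tychonoff theorem gives a fixed point. There $\mc R(h)=\Box_hJq-D-\ms e$, and so
$$\mc R(\g)=\mc F+\Box_hr+\Box_hJq=\mc F+\Box_hu=0 .$$
With Proposition \ref{prop:data} this proves (a).

The terms $V$, $w'$ and $r$ tend to zero uniformly and in $W^{1,2}$, and $|w|\lesssim\la n^{1/2}$. By Lemma \ref{lem:rays}(b), different packets are orthogonal up to negligible errors. Hence $\|\p w\|^2\le C(K)\sum m_j+o(1)$, and $\sum m_j\le2\int f$. This proves (b).
\end{proof}

\section{Stationary strings}\label{sec:strings}

The notation of Sections \ref{sec:prelim}--\ref{sec:vacuum} is no longer in force. We use the curvature formulas of Appendix \ref{app}.

\subsection{The core of a string}

Fix a radial non-increasing $\sigma\in C_c^\infty(\R^2)$ with integral one, which is constant near $0$ and positive exactly on the unit disc. Let $u$ be the radial solution of $-\Delta u=\sigma$ vanishing on the unit circle. Then $\sigma=\Psi(u)$, where $\Psi$ is smooth, non-decreasing, zero on $(-\infty,0]$ and constant for large arguments. On $B=\{|y|\le2\}$ let
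$$\mc G\rho(y)=-\frac1{2\pi}\int_B\log\frac{|y-y'|}{|y'|}\,\rho(y')\,dy' .$$

\begin{lemma}\label{lem:core}
For small $\phi_\pm\in C(B)$ there are $u_\pm\in C(B)$ and $\ms a\in\R^2$, depending continuously on $\phi_\pm$, such that
$$u_\pm=u(0)+\phi_\pm+\ms a\cdot y+\mc G\Psi(u_\mp),\qquad\|u_\pm-u\|_\infty+|\ms a|\lesssim\|\phi_+\|_\infty+\|\phi_-\|_\infty .$$
\end{lemma}

\begin{proof}
The linearization in $u_\pm$ is the identity plus a compact operator. For an element of its kernel, the sum and the difference of the components solve $\Delta v\pm\Psi'(u)v=0$ on $\R^2$. Their radial parts vanish, since $v(0)=0$, and their other parts decay. So the difference vanishes by the maximum principle.

For the sum, write the part with angular frequency $k\ge1$ as $u'(r)\tilde v(r)$. Since $u'$ solves the equation for $k=1$, we get $\int u'^2(\tilde v'^2+(k^2-1)\tilde v^2/r^2)\,r\,dr=0$. So the kernel is spanned by the two pairs $(\p_iu,\p_iu)$. The range is therefore the kernel of $(v_+,v_-)\mapsto\int(v_++v_-)\nabla\sigma$. The terms $\ms a\cdot y$ span a complement of it, and the implicit function theorem applies.
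\end{proof}

\subsection{Proof of Theorem \ref{thm:strings}}

Let $\Phi=(s,b,\kappa)$. A superscript $0$ now refers to the given metric $g$. By a linear change of coordinates we arrange that $g$ is the Minkowski metric at $x=0$, and that $G$ is diagonal there. Then $\Delta W^0=0$, $\mf h^0=0$ and
$$S^0(0)=\big(\varrho+P,\ 0,\ -\tfrac12(\varrho-P)\big).$$
By \eqref{eq:force}, $\ms A(S^0)=0$, where $\ms A(x)\colon\R^3\to\mathbb C$ is computed from $g$. Hypothesis \ref{hyp}(c) says that $\ms A(0)$ is onto. These two facts imply that $dW^0(0)\ne0$. Set
$$m=d^2,\qquad D_*=4\pi(\varrho-P)/(\varrho+P)^2>0 .$$

Let $\mathbb D=\{|x|<\theta\}$, and let the $x_j$ be the points of $d\,\mathbb Z^2$ with $|x_j|\le\theta-d$. The disc $B_j$ of radius $d^{3/2}$ around $x_j$ consists of the \emph{core} $r\le2R_j$ and the \emph{neck} $r>2R_j$. We write $y=(x-x_j)/R_j$. The constants are chosen in this order: $\Gamma$ and $K_0$ large, $\theta$ small, $K_1$ large, $K_2$ large, and finally $d$ small.

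\step1 the unknowns. They are:
\begin{itemize}[itemsep=0pt]
\item fluxes $M_j\in\R^3$ with $|M_j-S^0(x_j)|\le d^{1/4}$, and $D_j\in[D_*/2,2D_*]$, which define $R_j=e^{-D_j/m}$;
\item $Q\colon\mathbb D\to\R^3$ with $|Q-\mc Q^0|\le d^{1/4}$ outside the $B_j$, with $|Q|\le K_1m^2/R_j^2$ in the cores, and with
$$|Q_s|,|Q_b|\le d^{-1/2}+\beta\,m^2/r^2,\qquad|Q_\kappa|\le d^{-1/2}+K_0\,m^2/r^2,\qquad\beta=\theta^{1/2}r^{-\Gamma m}$$
in the necks;
\item $Q_W$ and $E=(E_s,E_b,0)$, supported in the cores, with $|Q_W|\le K_1m^2/R_j^2$ and $|E|\le K_2m^2/R_j^2$.
\end{itemize}
Note that $\theta^{1/2}\le\beta\le\theta^{1/2}e^{2\Gamma D_*}$. After dividing the functions by their bounds, the unknowns range over a fixed convex, weak-$*$ compact set. Let $\Delta^{-1}$ be the Newtonian potential on $\mathbb D$. Put $c_j=mM_j-\int_{B_j}Q$ and
$$W=W^0+\Delta^{-1}Q_W,\qquad\Phi=\Phi^0+\Delta^{-1}\Big(Q+E+\sum_jc_jR_j^{-2}\sigma(y)-\Delta\Phi^0\Big)+(0,0,\operatorname{Re}H).$$
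Here $H$ is holomorphic, $H(0)=0$, and $-H'$ is the Cauchy integral over $\p\mathbb D$ of $\mf h/\p_\zeta W$, computed without $H$. By \eqref{eq:hopf}, once $H$ is included, the Cauchy integral of $\mf h/\p_\zeta W$ vanishes.

\step2 the fields. The source in $B_j$ has total variation $O(m)$ and integral $mM_j+O(m^2)$. We compare it with a Riemann sum for $S^0$. Outside the $B_j$, and omitting $H$, this gives
\begin{equation}\label{eq:outer}
|\Phi-\Phi^0|+|\nabla(\Phi-\Phi^0)|+|W-W^0|+|\nabla(W-W^0)|\le C\theta d^{1/4}+O(d^{1/2}).
\end{equation}
On $\p\mathbb D$ we also have $\nabla^2(W-W^0)=O(d)$. Hence $H=O(d^{1/4})$, and $H'=O(d^{1/4}|\log d|)$ at distance at least $d/2$ from $\p\mathbb D$.

Let $\ms F(r)$ be the integral of $\Delta\Phi$ over the disc of radius $r$ around $x_j$. Expanding the Newtonian kernel, we get in $B_j$
\begin{equation}\label{eq:inner}
\nabla\Phi=\nabla\Phi^0+\frac{\ms F(r)}{2\pi}\nabla\log r+O\Big(d^{1/5}+\frac{m^2}{r+R_j}\Big).
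\end{equation}
The same formula holds for $W$ without the middle term. We have $|\ms F|\le Cm\min(1,r^2/R_j^2)$, so $\Phi$ is bounded in terms of $D_*$ and $K_0$. In the neck, $\ms F(r)=mM_j-\int_{B_j\cap\{|x-x_j|>r\}}Q+O(m^2)$. The weight $\beta$ therefore gives
\begin{equation}\label{eq:flux}
|\ms F_s-m(\varrho+P)|+|\ms F_b|\le Cm(\theta+\beta/\Gamma),
\end{equation}
with $C$ depending only on $g$.

\step3 the matter. Let $\omega_\pm=e^s\pm b$, $s_j=s(x_j)$ and $m_\pm=e^{s_j}c_{j,s}\pm c_{j,b}$. By \eqref{eq:flux}, $m_\pm\sim m$. Define $\phi_\pm$ on $B$ by
$$-\frac{\omega_\pm(x_j+R_jy)-\omega_\pm(x_j)}{m_\pm}=\phi_\pm+\mc G\Big(\sigma+\frac{R_j^2}{m_\pm}(e^{s_j}E_s\pm E_b)\Big).$$
Then $\|\phi_\pm\|_\infty\le Cm$, with $C$ independent of $K_2$. Let $u_\pm$ and $\ms a$ be given by Lemma \ref{lem:core}.

A future null covector with $l_z=\pm1$ has $l_t=-(\omega_\pm+m_\pm\tau)$ with $\tau\ge0$. Over the core we set
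$$f=\frac{W^2e^{-2\kappa-2s}(x_j)}{8\pi R_j^2}\,\frac{m_\mp}{m_\pm}\,\Psi'(u_\pm-\tau).$$
This vanishes for $|y|\ge3/2$, and $|\xi|^2=O(m)$ on its support. By \eqref{eq:T}, the tensor $T[f]$, inserted for $\Ric$ in \eqref{eq:poisson} and \eqref{eq:sources}, produces sources with
$$e^{s_j}S_s\pm S_b=m_\pm R_j^{-2}\Psi(u_\mp)+O(m^2/R_j^2),\qquad S_\kappa,\ S_W=O(m^2/R_j^2).$$
For small $d$ these constants are independent of $K_1$ and $K_2$.

\step4 the fixed point. We define new unknowns by $Q_W'=S_W$ and
\begin{gather*}
e^{s_j}E_s'\pm E_b'=m_\pm R_j^{-2}(\Psi(u_\mp)-\sigma),\qquad Q'=\mc Q+S-E'-\sum_j(c_{j,s},c_{j,b},0)R_j^{-2}\sigma,\\
D_j'=D_j+\frac{8\pi}{(\varrho+P)^2}\Big(\frac1m\int_{B_j}Q_\kappa'-M_{j,\kappa}\Big),\qquad
M_j'=S^0(x_j)+\ms A^{-1}\Big(\ms AM_j-\frac2{imW^0}\oint_{\p B_j}\mf h\,d\zeta\Big).
\end{gather*}
In the last formula $\ms A$ and $W^0$ are evaluated at $x_j$, and $\ms A^{-1}$ is a bounded right inverse.

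We check the bounds. Outside the $B_j$ they follow from \eqref{eq:outer}, and in the cores from Step 3 and \eqref{eq:inner}. In the necks, \eqref{eq:inner} and \eqref{eq:flux} give
$$|\mc Q_b|\le C\Big(\theta+\frac\beta\Gamma\Big)\frac{m^2}{r^2},\qquad|\mc Q_s|\le Ce^{-2s}\beta^2\frac{m^2}{r^2},\qquad\mc Q_\kappa=-\frac{(\varrho+P)^2+o_\theta(1)}{16\pi^2}\,\frac{m^2}{r^2},$$
up to errors $O(1+m/r)\le\frac12d^{-1/2}+O(d^{1/2})m^2/r^2$. This gives the bounds on $Q'$. Integrating the last formula over the neck, we find $D_j'=D_*+o_\theta(1)$.

It remains to estimate $M_j'$. The function $H$ contributes $O(m^2)$ to the contour integral, and $\p_\zeta^2W$ contributes nothing. Omitting $H$, on $\p B_j$ we have
$$\p_\zeta\Phi=\frac{mM_j}{4\pi(\zeta-\zeta_j)}+k_j+O(d),$$
where the constant $k_j$ is within $C\theta d^{1/4}$ of $\p_\zeta\Phi^0(x_j)$. On this circle $W$, $\p_\zeta W$ and $s$ are constant up to $O(d)$. Its length is $O(d^{3/2})$, so \eqref{eq:hopf} gives
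$$\Big|\oint_{\p B_j}\mf h\,d\zeta-\tfrac i2\,mW^0\ms AM_j\Big|\le m\big(C\theta d^{1/4}+O(d^{1/2})\big).$$
Thus $|M_j'-S^0(x_j)|\le d^{1/4}$.

The fields depend compactly on the unknowns in $C^1$, so the map is weak-$*$ continuous. It has a fixed point by the Schauder--Tychonoff theorem.

\step5 the Einstein equations. At the fixed point $c_{j,\kappa}=0$, the contour integrals vanish, and
$$u_\pm-\tau=u(0)+\ms a\cdot y+\big(l_t+\omega_\pm(x_j)\big)/m_\pm .$$
So \eqref{eq:poisson} holds with $\Ric$ replaced by $T[f]$, and everything is smooth by elliptic regularity. Hence $\Ric-T[f]$ has only the component $\mf h/W$ and its conjugate.

Since $l_t$ is conserved, $f$ fails to be invariant only through the term $\ms a\cdot y$. Thus $\operatorname{div}T[f]$ is $\ms a\cdot dx$ times a positive combination of the integrals
$$\int_0^\infty|\xi|^2\,\Psi''(u_\pm-\tau)\,d\tau=\int_0^\infty\p_\tau|\xi|^2\,\Psi'(u_\pm-\tau)\,d\tau\ge0,$$
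which do not vanish identically. By \eqref{eq:dbar} and Stokes' theorem, the contour integral around $x_j$ vanishes only if $\ms a=0$. So $f$ is a Vlasov field and $\mf h$ is holomorphic in $\mathbb D$.

The function $\mf h$ lies in the Hardy space $H^2$, and the Cauchy projection of $\mf h/\p_\zeta W$ vanishes. On $\p\mathbb D$, $\p_\zeta W$ is close to a non-zero constant. It follows that $\mf h=0$, and so $\Ric=T[f]$.

Parts (a) and (b) follow from Steps 2 and 3. Part (c) follows from \eqref{eq:flux}, since $r\p_r(\bar s,\bar b)=(\ms F_s,\ms F_b)/2\pi$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Write $\tau=(t,z)$, and $g_\gamma=|dx|^2+\gamma$ for a constant Lorentzian form $\gamma$ in $\tau$.

\begin{lemma}\label{lem:corr}
Let $\gamma_0,\dots,\gamma_L$ lie in a fixed compact set of Lorentzian forms. Assume that $\gamma_i=\gamma_{i-1}+\beta_i^2\,l_i\otimes l_i$, where $l_i$ is null for $\gamma_{i-1}$, $|l_i|=1$ and $\beta_i^2\le C/L$. Let $L$ be large, and let $r_1>\dots>r_L$ be radii whose successive ratios are sufficiently small. Put $r_{L+1}=0$. Then there is a diffeomorphism $\mc X$ of $\R^4$, equal to the identity for $|x|\ge r_1$, such that
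$$\mc X^*g_{\gamma_0}=g_{\gamma_i}+O(L^{-1/2})\quad\text{for }r_{i+1}\le|x|\le r_i .$$
The differentials of $\mc X$ and $\mc X^{-1}$ are bounded independently of $L$. Moreover $|\mc X-\mathrm{id}|\le C_Lr_1$ and $|\p^2\mc X|\le C_L/|x|$.
\end{lemma}

\begin{proof}
For a unit vector $\nu\in\R^2$ consider the map
$$\mc C(x,\tau)=\Big(x+\chi\,A\,\nu,\ \ \tau+\chi\,(B-A'\,\nu\cdot x)\,l_i^\sharp\Big),\qquad A(\vartheta)=\sqrt2\,\beta_i\sin\vartheta,\quad B(\vartheta)=-\tfrac14\beta_i^2\sin2\vartheta .$$
Here $\vartheta=l_i(\tau)$, the index is raised with $\gamma_{i-1}$, and $\chi(x)$ is supported in the unit disc and equals one near $0$. This is a cut-off version of the travelling wave coordinates of \cite{GV}. We have $d\mc C=1+O(\beta_i)$, so $\mc C$ is a diffeomorphism. Since $l_i$ is null and $A'^2+2B'=\beta_i^2$, we have $\mc C^*g_{\gamma_{i-1}}=g_{\gamma_i}$ at $x=0$.

We define $\mc X_0=\mathrm{id}$ and $\mc X_i=\mc X_{i-1}\circ\mc C_i$, where $\mc C_i$ is $\mc C$ rescaled to radius $r_i$. We let $\nu=\nu_i(\tau)$ vary at the much larger scale $r_{i-1}$. This causes errors which tend to zero with the ratios of the radii, and we denote such errors by $o(1)$. By induction, $\mc X_i^*g_{\gamma_0}=g_{\gamma_i}+o(1)$ for $|x|\le r_{i+1}$. So $\mc X=\mc X_L$ has all the stated properties, except possibly the uniform bound on the differentials.

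For that bound we choose the $\nu_i$. Fix a constant timelike covector $\alpha$ with non-zero $x$-part, and let $\alpha_i=\mc X_i^*\alpha$ along $x=0$. Take $\nu_i$ to be the normalized $x$-part of $\alpha_{i-1}$, rotated by a right angle. Then $\alpha_{i-1}(\nu_i)=0$. At $x=0$, the map $d\mc C$ fixes $\nu^\perp$, and it sends a vector $v$ in the $\tau$-plane to $v+l_i(v)(A'\nu+B'l_i^\sharp)$. Hence the $x$-part and the $\tau$-part of $\alpha_i$ satisfy
$$|\alpha_i^x|\ge|\alpha_{i-1}^x|-o(1),\qquad|\alpha_i^\tau|\le(1+C\beta_i^2)|\alpha_{i-1}^\tau|+o(1).$$
The first inequality shows that $\nu_{i+1}$ is well defined and smooth. The second shows that $\alpha_i^\tau$ is bounded independently of $L$. Since $\alpha_i$ is timelike, all of $\alpha_i$ is bounded.

Therefore the pull-back of the Riemannian metric $g_{\gamma_0}+C\alpha\otimes\alpha$ is bounded, and so is $d\mc X$. The inverse is bounded because $\mc X^*g_{\gamma_0}$ is uniformly non-degenerate.
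\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $g_d$ from Theorem \ref{thm:strings}, and consider a tube $r\le d^3$. By (b), the coefficients differ there from their circular means by $O(d^2)$. These means are Lipschitz in $\log r$ with constant $O(d^2)$.

Let $k(r)$ be a smoothing of $\bar\kappa(r)-\bar\kappa(d^3)$ in the variable $\log r$, which vanishes for $r\ge d^3$ and is constant near $r=0$. We replace $x-x_j$ by $e^{k(r)}(x-x_j)$. Up to a constant scaling of $x$, the metric in the tube becomes
$$|dx|^2+\gamma(r)+o(1),$$
where $\gamma(r)$ is given by \eqref{eq:form} with $\bar s(r)$, $\bar b(r)$ and the value of $W$ for $g$ at $x_j$. Its derivatives are still $O(1+d^2/r)$.

In terms of $\omega_\pm=e^s\pm b$ and the null covectors $l_\pm=-\omega_\pm dt\pm dz$, we have
$$\frac{\p\gamma}{\p\omega_\pm}=-\frac{2W}{(\omega_++\omega_-)^2}\,l_\mp\otimes l_\mp .$$
So decreasing one of $\omega_\pm$ adds to $\gamma$ the square of a null covector. By (c), both decrease towards the core. Fix a large $L$, and let $d^3=r_0>r_1>\dots>r_L=2R_j$ be in geometric progression. Updating $\omega_+$ and $\omega_-$ alternately, we obtain a chain $\gamma_i=\gamma(r_i)+O(1/L)$ as in Lemma \ref{lem:corr}. The ratios of the radii tend to zero with $d$, and $r_1$ is exponentially small.

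We pull back by $\mc X^{-1}$ in each tube. This gives a diffeomorphism $\mc Y_d$, with bounded differential and inverse, which moves points by $o(1)$ and satisfies
$$|\mc Y_d^*g_d-g|\le CL^{-1/2}+o(1)\quad\text{on }\{|x|\le\theta/3\}.$$
The derivative of this difference is $o(1)+O(d^2/r)$ for $r\ge r_1$. Inside it is $O_L(1/r)$, in the coordinates before the corrugation. So it tends to zero in $L^p$ for every $p<2$.

Now choose a disc $\Omega$ centred at $0$, with radius between $\theta/2$ and $3\theta/4$, whose boundary misses the cores. Discard the particles outside it, and extend the coefficients of $g_d$ to $\T^2$ with a cutoff. For small $d$, Theorem \ref{thm:waves} applies. It gives metrics $\g_\la\to g_d$ which are vacuum on a region independent of $d$, since the speed of light is bounded in terms of $K$. By Theorem \ref{thm:waves}(b) and H\"older's inequality,
$$\limsup_{\la\to0}\|\p(\g_\la-g_d)\|_{L^p}\lesssim\Big(\sum_jR_j^2\Big)^{1/p-1/2},$$
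which tends to zero with $d$. We choose $L$ large, then $d$ small, then $\la$ small. After a fixed translation in $t$, the metrics $\mc Y_d^*\g_\la$ form the required sequence.
\end{proof}

\appendix
\section{On stationary axisymmetric metrics}\label{app}

We record the curvature of \eqref{eq:form}. Capital indices refer to $(t,z)$, and $\nabla,\Delta$ are the flat operators in $x$. Let $\ms w=\log W$, and let $D$ be the connection of $e^{2\kappa}|dx|^2$. The standard formulas for a block diagonal metric are $R_{iA}=0$ and
$$R^A{}_B=-\frac{e^{-2\kappa}}{2W}\nabla\cdot(W\gamma^{-1}\nabla\gamma)^A{}_B,\qquad R_{ij}=-\Delta\kappa\,\delta_{ij}-D_iD_j\ms w-\tfrac14\operatorname{tr}(\gamma^{-1}\p_i\gamma\,\gamma^{-1}\p_j\gamma).$$
With $\Phi=(s,b,\kappa)$, the components $R_{AB}$ and $\delta^{ij}R_{ij}$ are given by
\begin{equation}\label{eq:poisson}
\Delta W=S_W:=-We^{2\kappa}\gamma^{AB}R_{AB},\qquad\Delta\Phi=\mc Q+S,
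\end{equation}
where
$$\mc Q_s=e^{-2s}|\nabla b|^2-\nabla\ms w\cdot\nabla s,\qquad\mc Q_b=(2\nabla s-\nabla\ms w)\cdot\nabla b,\qquad\mc Q_\kappa=\tfrac14\big(|\nabla\ms w|^2-|\nabla s|^2+e^{-2s}|\nabla b|^2\big),$$
and, for the null vectors $L_\pm=\p_t\pm(e^s\pm b)\p_z$,
\begin{equation}\label{eq:sources}
e^sS_s\pm S_b=W^{-1}e^{2\kappa}\Ric(L_\pm,L_\pm),\qquad S_\kappa=-\tfrac12\delta^{ij}R_{ij}-\frac{S_W}{2W}.
\end{equation}
With $\zeta=x_1+ix_2$, the remaining component is
\begin{equation}\label{eq:hopf}
\mf h:=WR_{\zeta\zeta}=-\p_\zeta^2W+2\p_\zeta\kappa\,\p_\zeta W+\tfrac12W\big((\p_\zeta\ms w)^2-(\p_\zeta s)^2+e^{-2s}(\p_\zeta b)^2\big).
\end{equation}
If $\Delta W=0$, differentiating \eqref{eq:hopf} and using \eqref{eq:poisson} gives
\begin{equation}\label{eq:force}
4\p_{\bar\zeta}\mf h=W\ms A(S),\qquad\ms A(M)=2M_\kappa\,\p_\zeta\ms w-M_s\,\p_\zeta s+e^{-2s}M_b\,\p_\zeta b .
\end{equation}

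Suppose that $f$ depends on $\xi$ only through $\omega=-l_t$. Then $d\xi=2\pi e^{2\kappa}l^t\,d\omega$ after integrating over the direction of $\xi$, so
\begin{equation}\label{eq:T}
T[f]=\frac{2\pi}W\sum_\pm\int\overline{l\otimes l}\,f\,d\omega,
\end{equation}
where the bar is the average over that direction. In particular $T_{iA}=T_{\zeta\zeta}=0$ and $\operatorname{tr}T=0$. If $\Ric=T$ holds for the components in \eqref{eq:poisson}, the contracted Bianchi identity becomes
\begin{equation}\label{eq:dbar}
2\p_{\bar\zeta}\mf h=-We^{2\kappa}(\operatorname{div}T)_\zeta .
\end{equation}

\end{document}
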